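\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\PJ}{P\!J}
\newcommand{\JF}{\mathbb{JF}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\step}[1]{\paragraph{\textit{\textmd{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{open}{Open problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Symmetry breaking for all exponents and asymmetric local minimizers in a free discontinuity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
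We consider the functional on pure jump functions that adds the $\theta$-th power of the jump heights to the squared distance from a linear function. Gobbino and Picenni proved that for $\theta=0$ it has an entire local minimizer that is not one-dimensional, the bi-staircase. We prove the same in the whole range $\theta\in[0,1)$, by an explicit calibration.

We also show that for every $\theta$ there is a continuum of non-congruent minimizers, which connect two translated staircases. When $\theta\leq 1/2$ the two staircases can be prescribed arbitrarily. These results answer the first two open problems of Gobbino and Picenni.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 49Q20, 49K10, 49J45.
\end{abstract}

\section{Introduction}

Let $\PJ\loc(\R^d)$ be the space of pure jump functions, namely of those functions $u$ that vary only by jumping between two values $u^-<u^+$ across a rectifiable set $J_u$ (see Section~\ref{sec:statements}). Given
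\begin{equation}\label{hp}
\theta\in[0,1),\qquad \alpha>0,\qquad \beta>0,\qquad \xi\in\R^d\setminus\{0\},
\end{equation}
we consider the functional
\begin{equation}\label{JF}
\JF(\Omega,u)=\alpha\int_{J_u\cap\Omega}(u^+-u^-)^\theta\,d\Hh^{d-1}
+\beta\int_\Omega(u(x)-\langle\xi,x\rangle)^2\,dx .
\end{equation}
We call $u$ an \emph{entire local minimizer} if, for every bounded open set $\Omega$, no modification of $u$ in a compact subset of $\Omega$ decreases $\JF(\Omega,u)$.

Gobbino and Picenni~\cite{GP} proved that for $d=1$ the entire local minimizers are the translations of one staircase along the graph of the linear function. These staircases are minimizers in every dimension. The main result of that paper~\cite[Theorem~2.5]{GP} is that for $d\geq2$ and $\theta=0$ there are other minimizers. The example is a \emph{bi-staircase}, in which two staircases shifted by half a step meet along a periodic curve. They asked whether symmetry breaks also for $\theta\in(0,1)$, and whether shifts other than half a step can occur~\cite[Open problems~1 and~2]{GP}. We are not aware of later progress on either question.

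We give a positive answer to both. The bi-staircase is a minimizer for every $\theta\in[0,1)$ (Theorem~\ref{thm:bi}). For every $\theta$ whole intervals of shifts occur, and for $\theta\leq1/2$ all shifts occur (Theorem~\ref{thm:asym}). We do not know whether all shifts occur when $\theta>1/2$.

\step{Motivation}
In one dimension, (\ref{JF}) describes the blow-ups of minimizers of regularized Perona--Malik functionals. One finds $\theta=0$ for the discrete approximation~\cite{P}, and $\theta=1/2$ for the second order singular perturbation~\cite{GP23}. Perturbations of order $k$ lead to jump energies with exponent $1/k$ (see~\cite{BF}). Only the first of these exponents is covered by the symmetry breaking result of~\cite{GP}, while all of them lie in $[0,1/2]$.

\step{Overview of the technique}
The first theorem relies on the calibration method of Alberti, Bouchitt\'e and Dal Maso~\cite{ABDM}, in the form given to it in~\cite{GP}. We take from~\cite{GP} the candidate, the cubic that calibrates staircases, and the idea of completing the cubic by a second component. What is new is the choice of this component. It is the product of a function of the position and a triangular wave in the value of $u$, and the same formula works for all $\theta$.

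The minimizers of the second theorem are not explicit. We introduce the least cost $\sigma(\tau)$, per unit length, of a transition between two staircases with shift $\tau$. Then we obtain a minimizer whenever $\sigma$ satisfies a strict triangle inequality at $\tau$. Conditions of this kind are familiar from concentration-compactness~\cite{Lions} and from the theory of heteroclinic connections~\cite{MS,ZS}. Here the wells form a continuum, so that we have to rule out that an arbitrarily small part of the shift splits off. To this end we combine explicit bounds for $\sigma$ with a semiconcavity estimate, obtained by deforming simultaneously the domain and the range of competitors.

\step{Structure of the paper}
Section~\ref{sec:statements} contains the statements. In Section~\ref{sec:excess} we subtract a null Lagrangian from the functional, and in Section~\ref{sec:bi} we calibrate the bi-staircase. We study $\sigma$ in Section~\ref{sec:cost}, and we construct the asymmetric minimizers in Section~\ref{sec:asym}. Section~\ref{sec:open} lists what remains open.

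\section{Notation and statements}\label{sec:statements}

\step{Reduction of the parameters}
An entire local minimizer in $\R^2$, extended so as not to depend on the other variables, is an entire local minimizer in $\R^d$ for the vector $(\xi,0)$ (see~\cite[Proposition~4.1]{GP}). Thus we work in the plane, with coordinates $(x,y)$. After a rotation and a rescaling of the variables and of $u$, as in~\cite[Section~5]{GP}, the functional becomes a positive multiple of
\begin{equation}\label{J}
\J(\Omega,u):=\int_{J_u\cap\Omega}c(u^+-u^-)\,d\Hh^1+3\ep\int_\Omega(u-x)^2\,dx\,dy,
\end{equation}
where throughout the paper
\[
\ep:=1-\theta,\qquad c(h):=4(h/2)^\theta\ \text{ for }h>0,\qquad c(0):=0,\qquad c_1:=c(1)=2^{1+\ep}.
\]
We also set $\|z\|:=\operatorname{dist}(z,2\Z)$ and $u^T(x,y):=u(x,y+T)$.

\step{Pure jump functions}
The space $\PJ\loc$ consists of the functions whose truncations are locally in $SBV$, with approximate gradient equal to zero. The unit normal $\nu=(\nu_1,\nu_2)$ to $J_u$ points toward $u^+$. Truncation at a large level does not increase $\J$ in a bounded set, and hence competitors of a locally bounded function can be assumed locally bounded. Besides the chain rule and the slicing theorems, we use two standard facts from~\cite[Chapter~4]{AFP}.
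\begin{itemize}
\item If $\J(\Omega,v_n)$ is bounded for every bounded $\Omega$, then a subsequence converges in $L^1\loc$ to some $v\in\PJ\loc$, and $\J$ is lower semicontinuous on every open set.
\item If $v\in\PJ\loc$ and $J_v$ has locally finite length, then the level sets of $v$ form a Caccioppoli partition. In particular, for every locally bounded $\pi:\R\to\R$, the function $\pi\circ v$ is a pure jump function whose jump set is contained in $J_v$, up to $\Hh^1$-null sets.
\end{itemize}
We always cut and paste functions along generic horizontal or vertical lines, where their traces coincide with their restrictions.

\step{Staircases and bi-staircases}
For every $a\in\R$ we consider the staircase
\[
S_a(x):=a+2\left\lfloor\frac{x-a+1}{2}\right\rfloor,
\]
regarded also as a function of $(x,y)$. It depends only on $a$ modulo 2. The \emph{oblique translation} $u\mapsto u(x-t,y)+t$ preserves the functional and maps $S_a$ to $S_{a+t}$.

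\begin{defn}[{\cite[Definition~5.1]{GP}}]
For $x\in[0,1]$ we set
\[
g(x):=2+3\ep x(1-x),\qquad A(x):=\sqrt{c_1^2-g(x)^2},\qquad f(x):=\int_0^x\frac{g(t)}{A(t)}\,dt .
\]
We extend $A$ as a 1-periodic function, and $f$ as an even 2-periodic function. The \emph{bi-staircase} is equal to $S_0(x)$ for $y>f(x)$, and to $S_1(x)$ for $y<f(x)$.
\end{defn}

\step{Main results}
The first result covers the whole range of exponents.

\begin{thm}[Symmetry breaking for all exponents]\label{thm:bi}
For every $\theta\in[0,1)$, the bi-staircase is an entire local minimizer of (\ref{J}). Consequently, for every $d\geq2$ and all parameters as in (\ref{hp}), the functional (\ref{JF}) has entire local minimizers that are not functions of $\langle\xi,x\rangle$.
\end{thm}

We call \emph{connection with shift $\tau$} any entire local minimizer $u$ of (\ref{J}) such that, in $L^1\loc(\R^2)$,
\[
\lim_{T\to+\infty}u^T=S_0\qquad\text{and}\qquad\lim_{T\to-\infty}u^T=S_\tau .
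\]

\begin{thm}[Asymmetric minimizers]\label{thm:asym}
The following statements hold.
\begin{enumerate}
\item[(1)] If $\theta\in[0,1/2]$, then there exists a connection with shift $\tau$ for every $\tau\in\R$.
\item[(2)] If $\theta\in(1/2,1)$, then there exists a connection with shift $\tau$ for every $\tau$ in a neighborhood of $\Z$, depending on $\theta$.
\end{enumerate}
\end{thm}

\begin{rmk}
The number $\|\tau\|$ is invariant under the translations and reflections that preserve (\ref{J}). Hence for every $\theta\in[0,1)$ there is a continuum of entire local minimizers, no two of which are related by these symmetries.
\end{rmk}

\section{The excess}\label{sec:excess}

Let $\varphi$ be the odd, bounded, $C^1$ function defined by
\[
\varphi(s):=(2+\ep)s-\ep s^3\quad\text{in }[0,1],\qquad
\varphi'(s):=2\theta e^{-2\ep(s-1)}\quad\text{for }s\geq1 .
\]
In $[-1,1]$ this is the cubic of~\cite{GP}. The extension is different, and is designed for Lemma~\ref{lem:semi}. For $B>0$ we set $\omega(B):=2B^\theta-\varphi(B)$. For $B\in(0,1)$ the binomial series gives $\omega(B)=(1-B)^2(2\ep+\ep B-R(1-B))$, where $R$ is a power series with nonnegative coefficients. Since $\omega(0^+)\geq0$, we deduce that
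\begin{equation}\label{om1}
\frac{\omega(B)}{(1-B)^2}-\ep B\quad\text{is nondecreasing and nonnegative in }(0,1).
\end{equation}
For $r\geq0$ we have $\omega'(1+r)\geq2\theta(e^{-\ep r}-e^{-2\ep r})$, and hence
\begin{equation}\label{om2}
\omega(1+r)\geq\frac\theta\ep(1-e^{-\ep r})^2\geq\theta\ep r^2e^{-2\ep r}.
\end{equation}

Given real numbers $s$ and $t$, with $h:=|t-s|$, we set
\[
\Delta(s,t):=|\varphi(t)-\varphi(s)|,\qquad w(s,t):=c(h)-\Delta,\qquad D(s,t):=\sqrt{c(h)^2-\Delta^2}.
\]
Since $\varphi'$ is even, nonnegative, and nonincreasing in $[0,+\infty)$, for fixed $h>0$ the quantity $\Delta$ is nonincreasing in $|s+t|$. Therefore $w\geq2\omega(h/2)\geq0$, and $D$ is well defined and nondecreasing in $|s+t|$. Finally, we set
\[
W(s):=3\ep s^2+\varphi'(s)-2-\ep .
\]
This function is even and vanishes in $[-1,1]$. In $(1,+\infty)$ its derivative $W'(s)=\ep(6s-4\theta e^{-2\ep(s-1)})$ is positive and concave.

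The \emph{excess} of $u$ is the nonnegative measure
\[
\E(\Omega,u):=\int_{J_u\cap\Omega}(c-\Delta\,\nu_1)\,d\Hh^1+\int_\Omega W(u-x)\,dx\,dy,
\]
where $c=c(u^+-u^-)$ and $\Delta=\Delta(u^--x,u^+-x)$. If $\J(\cdot,u)$ is locally finite, then the chain rule (with a truncation, if $u$ is unbounded) gives
\begin{equation}\label{null}
\E(\cdot,u)=\J(\cdot,u)-\partial_x[\varphi(u-x)]-(2+\ep)\mathcal L^2
\end{equation}
as measures. Thus a compactly supported modification changes $\J$ and $\E$ by the same amount. By testing (\ref{null}) with cutoff functions, we see that the compactness and semicontinuity properties of $\J$ hold also for $\E$.

\emph{The functions with zero excess in $\R^2$ are exactly the staircases $S_a$.} Indeed, by (\ref{om1}), zero excess means that $|u-x|\leq1$, and that $\nu=(1,0)$ and $u^\pm=x\pm1$ on $J_u$.

\step{A lower bound}
Let us call \emph{admissible} any Lipschitz function $\psi:\R\to\R$ such that $|\psi(t)-\psi(s)|\leq D(s,t)$ for all $s$ and $t$. We define the lower semicontinuous function
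\[
D^*(s,t):=\sup\{|\psi(t)-\psi(s)|:\psi\text{ admissible}\}.
\]
It is enough to construct $\psi$ in $[-1,1]$. Indeed, $D(-1,1)=0$ forces $\psi(-1)=\psi(1)$, and we can extend $\psi$ by this constant. The extension is admissible because, for $|s|<1\leq t$, we have $0\leq\varphi'(t)\leq c'(2t)\leq c'(t-s)$, so that $D(s,t)\geq D(s,1)$.

The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
c-\Delta\nu_1\geq D|\nu_2|,\qquad\text{with equality if }\nu_1=\Delta/c .
\end{equation}
If $v$ is a bounded pure jump function and $\psi$ is admissible, then for almost every $x$ the function $y\mapsto\psi(v(x,y)-x)$ varies only by jumps, each bounded by the corresponding value of $D$. By slicing we conclude that, for every interval $I$,
\begin{equation}\label{lower}
\E(I\times(y_1,y_2),v)\geq\int_I D^*\bigl(v(x,y_1)-x,\,v(x,y_2)-x\bigr)\,dx .
\end{equation}

\step{A family of competitors}
For $\tau\notin2\Z$, let $U_\tau$ be equal to $S_0$ above the graph of a Lipschitz function $f_\tau$, and to $S_\tau$ below it, where
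\[
f_\tau(0)=0,\qquad f_\tau'(x)=\operatorname{sign}(S_\tau-S_0)\,\frac{\Delta}{D}(S_0-x,S_\tau-x).
\]
The excess of $U_\tau$ is concentrated on the graph, where equality holds in (\ref{CS}). Hence
\begin{equation}\label{upper}
\E(I\times\R,U_\tau)=\int_I D(S_0-x,S_\tau-x)\,dx .
\end{equation}
Since $\varphi(1-x)-\varphi(-x)=g(x)$ in $[0,1]$, the function $U_1$ is the bi-staircase, and for $\tau=1$ the integrand is $A(x)$.

\section{The bi-staircase (proof of Theorem~\ref{thm:bi})}\label{sec:bi}

The second component of the calibration is provided by the following inequality.

\begin{prop}[Triangular waves]\label{prop:wave}
For every $\theta\in[0,1)$ and every $x\in\R$,
\[
A(x)\,\bigl|\,\|t+x\|-\|s+x\|\,\bigr|\leq D(s,t)\qquad\forall s,t\in[-1,1].
\]
\end{prop}

This implies the theorem. Indeed, it gives $D^*(S_0-x,S_1-x)\geq A(x)$. If a bounded $v$ coincides with $U_1$ near the boundary of a large square $Q=I\times I$, then (\ref{lower}) and (\ref{upper}) yield $\E(Q,v)\geq\int_IA=\E(Q,U_1)$. By (\ref{null}), this means that $\J(Q,v)\geq\J(Q,U_1)$.

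We now prove the proposition. Let $D[h,m]:=D(m-h/2,m+h/2)$, and define $\Delta[h,m]$ and $w[h,m]$ in the same way. When $|m|+h/2\leq1$ we have
\begin{equation}\label{whm}
w[h,m]=2\omega(h/2)+3\ep hm^2,\qquad w[1,m]=c_1-2-\tfrac34\ep+3\ep m^2 .
\end{equation}

\step{Step 1 -- Reduction to intervals with a common endpoint}
Since $\|z+1\|=1-\|z\|$, we can assume that $x\in[0,1]$. Then $A(x)=D[1,m_0]$ with $m_0:=1/2-x$. We write $s=m-h/2$ and $t=m+h/2$ with $h\geq 0$, and we set $r:=|\,\|t+x\|-\|s+x\|\,|$, which we can assume to be positive. Then $r\leq\|h\|$ and
\[
r\leq\|s+t+2x\|=1-\|2m-2m_0\|\leq1-2|m_0|+2|m| .
\]
Hence $\mu:=\max\{0,|m_0|-(1-r)/2\}$ satisfies $\mu\leq|m|$ and $\mu\leq r/2$. By the monotonicity of $D[h,m]$ in $|m|$, it is enough to show that
\begin{equation}\label{goal}
D[h,\mu]\geq r\,D[1,n],\qquad n:=\mu+\frac{1-r}2,\qquad\text{whenever }0\leq2\mu\leq r\leq\|h\| .
\end{equation}
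Note that $n\in[0,1/2]$. At $[1,n]$ we have $\partial_nD^2=12\ep n\Delta$ and $D^2\geq2\Delta w$. Moreover $w\geq\ep(1/2+3n^2)$, because $c_1-2\geq2\ep\log2$. It follows that
\[
\frac{\partial_nD}{D}\leq\frac{3n}{1/2+3n^2}\leq2 .
\]
Therefore the right-hand side of (\ref{goal}) is nondecreasing in $r$ for fixed $\mu$, and we can assume that $r=\|h\|$.

\step{Step 2 -- The case $h\leq1$}
Here $r=h$, and the two intervals have the same left endpoint $a:=\mu-h/2\in[-1/2,0]$. It is enough to show that, for fixed $a$, the function
\[
\frac{D(a,a+h)^2}{h^2}=4(2/h)^{2\ep}-N^2,\qquad N:=2+\ep-\ep(3a^2+3ah+h^2)\in[0,2+\ep],
\]
is nonincreasing in $h\in(0,1]$. Its derivative is
\[
-\frac{8\ep}{h}(2/h)^{2\ep}+2\ep N(3a+2h)\leq-8\ep\,4^\ep+4\ep(2+\ep)\leq0 .
\]

\step{Step 3 -- The case $h>1$}
Here $h=1+\eta$, $r=1-\eta$ and $n=\mu+\eta/2$, with $\eta\in(0,1)$. We factor $D[h,\mu]^2=Vw$ and $D[1,n]^2=V_1w_1$, where $V$ and $V_1$ are the two values of $c+\Delta$, and we compare the factors.

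From (\ref{om1}) we obtain $2\omega(h/2)\geq r^2(2\omega(1/2)+\ep\eta/4)$. Since $h-r^2=\eta(3-\eta)$, the Cauchy--Schwarz inequality gives
\[
n^2\leq\frac{h}{r^2}\,\mu^2+\frac{h}{h-r^2}\,\frac{\eta^2}4=\frac{h\mu^2}{r^2}+\frac{\eta(1+\eta)}{4(3-\eta)} .
\]
Plugging these two estimates into (\ref{whm}), we find
\begin{equation}\label{ww}
w\geq r^2\left(w_1-\frac{\ep\eta^2}{3-\eta}\right).
\end{equation}

By concavity $c(h)-c_1\geq(4-c_1)\eta$. Since $1/2-n\in[0,(1-\eta)/2]$, we also have
\[
\Delta[h,\mu]-\Delta[1,n]=\int_{1/2-n}^{1/2-n+\eta}\varphi'\geq\int_{(1-\eta)/2}^{(1+\eta)/2}\varphi'
=\eta\left(2+\ep\,\frac{1-\eta^2}4\right)\geq2\eta .
\]
Thus $V_1+(6-c_1)\eta\leq V\leq8$, and (\ref{ww}) gives
\[
Vw\geq r^2V_1w_1+r^2\eta\left((6-c_1)w_1-\frac{8\ep\eta}{3-\eta}\right).
\]
It remains to check that the last bracket is nonnegative. The function $(2-2^\ep)^2$ is convex in $\ep\in[0,1]$, and hence at most $1-\ep$. This means that $(6-c_1)(c_1-2)\geq4\ep$. Since $n\geq\eta/2$ and $6-c_1\leq4$, from (\ref{whm}) we conclude that
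\[
(6-c_1)w_1\geq4\ep-3\ep(1-\eta^2)=\frac{8\ep\eta}{3-\eta}+\frac{3\ep(1-\eta)^3}{3-\eta}.
\]
This proves (\ref{goal}), and hence Proposition~\ref{prop:wave} and Theorem~\ref{thm:bi}. \qed

\section{The cost of a transition}\label{sec:cost}

For every bounded open interval $I$, let $\mathcal A(I;a,b)$ be the class of bounded pure jump functions in $I\times\R$ that are equal to $S_a$ when $y$ is large, and to $S_b$ when $-y$ is large. Let $\M(I;a,b)$ be the infimum of $\E(I\times\R,\cdot)$ in this class. This quantity is superadditive with respect to $I$ and invariant under oblique translations. By Fekete's lemma, the limit
\[
\sigma(b-a):=\lim_{|I|\to+\infty}\frac{\M(I;a,b)}{|I|}
\]
exists, uniformly in the position of $I$. The function $\sigma$ is 2-periodic and vanishes at 0. It is even (reflect $y$) and subadditive (put one competitor above the other). From (\ref{lower}) and (\ref{upper}) we obtain
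\begin{equation}\label{sigma}
\sigma_*(\tau):=\frac12\int_0^2D^*(S_0-x,S_\tau-x)\,dx\leq\sigma(\tau)\leq\frac12\int_0^2D(S_0-x,S_\tau-x)\,dx .
\end{equation}
This section is devoted to the following result.

\begin{prop}[Strict triangle inequality]\label{prop:STI}
If $\theta=0$, then $2<\sigma_*(\tau)\leq\sigma(\tau)\leq4$ for every $\tau\notin2\Z$. If $\theta\in(0,1/2]$, then for every $\tau\notin2\Z$
\begin{equation}\label{STI}
\sigma(\tau)<\sigma(t)+\sigma(\tau-t)\qquad\forall t\notin\{0,\tau\}+2\Z .
\end{equation}
If $\theta\in(1/2,1)$, then (\ref{STI}) holds for every $\tau\notin2\Z$ close enough to $\Z$.
\end{prop}

\step{Step 1 -- Semiconcavity}
When $\theta>0$, the upper bound in (\ref{sigma}) tends to 0 as $\tau\to0$. By subadditivity, $\sigma$ is then continuous.

\begin{lemma}\label{lem:semi}
If $\theta\in(0,1)$, then $\sigma''(\tau)\leq6\sigma(\tau)/\|\tau\|^2$ in $(0,2)$, in the sense of distributions.
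\end{lemma}

\begin{proof}
For $|\lambda|<1$ we set $G_\lambda(z):=z+\lambda\|z\|$ and $X_\lambda(x):=G_\lambda(x+1)-1$. Given $v\in\mathcal A(I;0,\tau)$, we define $v_\lambda$ by
\[
v_\lambda(X_\lambda(x),y):=G_\lambda(v(x,y)).
\]
This transformation maps every $S_a$ to $S_{G_\lambda(a)}$, so that $v_\lambda\in\mathcal A(X_\lambda(I);0,G_\lambda(\tau))$. In the original variables, the excess of $v_\lambda$ has the volume density and the jump density
\[
W(G_\lambda(v)-X_\lambda)\,X_\lambda'
\qquad\text{and}\qquad
c(t-s)\sqrt{N_1^2+N_2^2}-(\varphi(t)-\varphi(s))N_1,
\]
where $s:=G_\lambda(v^-)-X_\lambda$, $t:=G_\lambda(v^+)-X_\lambda$, and $(N_1,N_2):=(\nu_1,X_\lambda'\nu_2)$. Let dots denote derivatives with respect to $\lambda$. We claim that, at each point, either density $E(\lambda)$ satisfies
\begin{equation}\label{ddot}
\ddot E\leq6\Lambda^2E,\qquad\text{where }\Lambda:=(1-|\lambda|)^{-1}.
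\end{equation}

The arguments of $W$ and $\varphi$ are affine in $\lambda$, and they are equal to $\pm1$ either for all $\lambda$ or for none. Hence $E$ is smooth. When one of these arguments has value $r$, its velocity is
\[
b(r):=\|G_\lambda^{-1}(X_\lambda+r)\|-\|G_\lambda^{-1}(X_\lambda+1)\| .
\]
The function $b$ is $\Lambda$-Lipschitz and vanishes at odd integers, so that $|b(r)|\leq\Lambda\min\{1,||r|-1|\}$. Moreover $X_\lambda'$ is affine in $\lambda$, with $|\dot X_\lambda'|\leq\Lambda X_\lambda'$.

For $r>1$ we have $(r-1)^2W''\leq(r-1)W'\leq2W$, because $W'$ is positive and concave. This gives (\ref{ddot}) for the volume density.

For the jump density, by homogeneity we can assume that $N_1^2+N_2^2=1$ at the given value of $\lambda$. Setting $h:=t-s$ and $\Psi:=\varphi''b^2$, we find
\[
\ddot E=c''\dot h^2+2c'\dot hN_2\dot N_2+cN_1^2\dot N_2^2-(\Psi(t)-\Psi(s))N_1 .
\]
Since $c''\leq0$ and $hc'\leq c$, the sum of the first three terms is at most $3\Lambda^2cN_2^2\leq6\Lambda^2c(1-|N_1|)$. On the other hand $E\geq c(1-|N_1|)+w|N_1|$. Thus it is enough to show that $|\Psi(t)-\Psi(s)|\leq6\Lambda^2w(s,t)$. By symmetry there are two cases.
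\begin{itemize}
\item If $s\leq0\leq t$, then $w\geq\omega(|s|)+\omega(t)$ by the concavity of $c$, while $|\Psi(r)|\leq6\Lambda^2\omega(|r|)$ by (\ref{om1}) and (\ref{om2}).
\item If $0\leq s<t$, then $\Delta\leq\varphi(h)\leq2h^\theta$, so that $w\geq(c_1-2)h^\theta\geq(2\log2)\ep h^\theta$. In $[0,+\infty)$ the function $\Psi$ is Lipschitz and takes values in $[-4\ep\Lambda^2,0]$. Moreover, $|\Psi'(r)|\leq6\ep(1-r^2)\Lambda^2$ for $r<1$, and $|\Psi'(r)|\leq8\ep(1-\ep^2)\Lambda^2$ for $r>1$. Hence $|\Psi(t)-\Psi(s)|\leq8\ep\Lambda^2\min\{h,1\}$, which is enough because $8<12\log2$.
\end{itemize}

From (\ref{ddot}) we deduce that $E(\lambda)+E(-\lambda)\leq2\cosh(\sqrt6\Lambda\lambda)E(0)$. We integrate, we minimize over $v$, and we let $|I|\to+\infty$. Since $|X_{\pm\lambda}(I)|=|I|+O(1)$, we obtain
\[
\sigma(\tau+\lambda\|\tau\|)+\sigma(\tau-\lambda\|\tau\|)\leq(2+6\lambda^2+o(\lambda^2))\,\sigma(\tau),
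\]
with a remainder independent of $\tau$. The conclusion follows.
\end{proof}

\step{Step 2 -- Explicit bounds}
It is convenient to set
\[
\Sigma(p):=\frac{\sigma(2p)}4,\qquad k(B):=\frac{D(-B,B)}4=\sqrt{B^{2\theta}-\frac{\varphi(B)^2}4},\qquad K:=k(1/2).
\]

\begin{lemma}\label{lem:k}
In $(0,1)$ the ratio $k(B)/B^\theta$ decreases from 1 to 0, and $k(B)/(1-B)$ is nondecreasing. For $B\in(0,1/2]$ we have $k(1-B)\leq\min\{k(B),K\}$.

If $\theta\leq1/2$, then in $(0,1/2]$ the function $\min\{k,K\}$ is nondecreasing, and
\[
k(B)^2\geq\ep(1+2\ep)B(1-B)^2,\qquad k(B)\leq\tfrac75K,\qquad k(B)\leq\tfrac76K\ \text{ if }\theta\geq\tfrac14 .
\]
\end{lemma}

\begin{proof}
The first claim holds because $\varphi(B)/(2B^\theta)=B^\ep(1+\ep(1-B^2)/2)$ increases from 0 to 1. The second follows from (\ref{om1}), since $4k^2=(2B^\theta+\varphi)\omega$. The binomial series gives $k(B)^2=\ep B^2(1-B)^2\,\Gamma(1-B)$, where
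\[
\Gamma(r)=\theta+\ep r-\frac{\ep r^2}4+\sum_{n\geq2}a_nr^{n-2},\qquad a_2=1+2\ep,\qquad\frac{a_{n+1}}{a_n}=\frac{n+2\ep}{n+1}.
\]
The function $\Gamma$ is increasing in $(0,1)$, which proves the third claim.

Let now $\ep\geq1/2$. Then $a_n\geq1+2\ep$, whence $\Gamma(1-B)\geq(1+2\ep)/B$. In $(0,1/2]$ the function $B^{2\theta}$ is concave, while $\varphi^2$ is convex because
\[
\varphi'^2+\varphi\varphi''\geq(2+\ep/4)^2-3\ep(1+3\ep/8)>0 .
\]
Thus $k^2$ is concave there, and $\min\{k,K\}$ is nondecreasing.

Finally, let $\chi(\ep):=4^{-\ep}(1+3\ep/8)^2$ and $r:=2B\leq1$. Since $\varphi(B)\geq r\varphi(1/2)$, we have
\[
\frac{k(B)^2}{K^2}\leq r^2+r^2\,\frac{r^{-2\ep}-1}{1-\chi(\ep)} .
\]
With $a:=3/(8+3\ep)\leq3/8$ we find $\chi''/(2\chi)=2(\log2-a)^2-a^2>0$. Hence the fraction is the ratio of a convex and a concave function of $\ep$, both vanishing at 0, and so it is nondecreasing in $\ep$. For $\ep=1$ the right-hand side is at most $256/135<(7/5)^2$. For $\ep=3/4$ we have $\chi<7/12$, so that it is at most
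\[
\frac{12\sqrt r-7r^2}5\leq\frac95\left(\frac37\right)^{1/3}<1.36<\left(\frac76\right)^2 .\qedhere
\]
\end{proof}

Let $F$ be the concave nondecreasing function equal to $z-z^2/4$ for $z\in[0,1]$, and to $3/4$ for $z\geq1$.

\begin{lemma}\label{lem:bounds}
The following statements hold.
\begin{enumerate}
\item[(1)] If $\theta\leq1/2$ and $p\in(0,1/2]$, then with $z:=k(p)/K$ we have
\begin{gather}
\Sigma(p)\geq\sigma_*(2p)/4\geq\ell(p):=K\,(F(z)+p^2),\label{Slow}\\
\Sigma(p)^2\leq K^2\left[z^2+p\left(\min\{z^2,1\}-\tfrac38z^2\right)\right]\leq\left(1+\tfrac58p\right)k(p)^2 .\label{Sup}
\end{gather}
\item[(2)] If $\theta>0$, then $\Sigma(p)/p^\theta\to1$ as $p\to0^+$.
\item[(3)] For every $\theta$ and every $\tau\in(0,1)$ we have $\sigma(\tau)>\tau\sigma(1)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\leq1/2$ and $q:=1-p$. As $x$ runs over a period, the interval with endpoints $S_0-x$ and $S_{2p}-x$ has first length $h=2p$ and midpoint $m$ running over $(-q,q)$. Then it has length $h=2q$ and midpoint running over $(-p,p)$. By (\ref{whm}) we have $D[h,m]^2\leq16k(h/2)^2+6\ep(2+\ep)h^2m^2$. Thus (\ref{sigma}) and Jensen's inequality give
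\begin{equation}\label{Sup0}
\Sigma(p)^2\leq q\,k(p)^2+p\,k(q)^2+\ep(1+\ep/2)p^2q^2 .
\end{equation}

Now assume that $H>0$ and $\eta\in[p,1/2]$ satisfy
\begin{equation}\label{Heta}
k(B)\geq H\min\{1,\,B/p,\,(1-B)/\eta\}\qquad\forall B\in(0,1].
\end{equation}
Since $\eta\geq p$, the function
\[
\varrho(s,t):=4H\min\left\{1,\frac{|t-s|}{2p},\frac{2-|s|-|t|}{2\eta}\right\}
\]
is a pseudo-distance in $[-1,1]$, and $\varrho(s,t)\leq4k(|t-s|/2)\leq D(s,t)$ for $s\neq t$. Hence the functions $\varrho(s,\cdot)$ are admissible, and $D^*\geq\varrho$. Integrating over the two families of intervals, we obtain
\begin{equation}\label{Slow0}
\frac{\sigma_*(2p)}4\geq H\left(\int_p^1\min\left\{1,\frac r\eta\right\}dr+\frac{p^2}\eta\right)=H\left(1-\frac\eta2+\frac{p^2}{2\eta}\right).
\end{equation}

(1) By Lemma~\ref{lem:k}, the choice $H:=\min\{k(p),K\}$ and $\eta:=H/(2K)$ satisfies $\eta\in[p,1/2]$ and (\ref{Heta}). This gives (\ref{Slow}). By the same lemma, $k(q)\leq\min\{k(p),K\}$ and the last term of (\ref{Sup0}) is at most $\frac58p\,k(p)^2$. This gives (\ref{Sup}).

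(2) The estimate from above follows from (\ref{Sup0}). For fixed $\eta$ and small $p$, Lemma~\ref{lem:k} shows that (\ref{Heta}) holds with $H:=p^\theta k(\eta)/\eta^\theta$. In (\ref{Slow0}) we let $p\to0$, and then $\eta\to0$.

(3) By Proposition~\ref{prop:wave} and (\ref{sigma}) we have $\sigma(1)=\int_0^1A$. Applying that proposition at $x$ and at $x+1-\tau$, we obtain
\[
D^*(S_0-x,S_\tau-x)\geq\tau\max\{A(x),A(x+1-\tau)\}.
\]
The mean of the right-hand side exceeds $\tau\int_0^1A$, because $A$ is continuous with minimal period 1.
\end{proof}

For $\theta=0$ we have $k\geq K=\sqrt{135}/16$ in $(0,1/2]$. Hence (\ref{Slow}) gives $\sigma_*\geq3K>2$ outside $2\Z$, while $\sigma\leq4$ because $D\leq4$. This proves Proposition~\ref{prop:STI} for $\theta=0$. In the rest of the section we assume that $\theta>0$.

\step{Step 3 -- Splittings}
Let $|p|_\Z:=\operatorname{dist}(p,\Z)$. If (\ref{STI}) fails for $\tau$, then by symmetry $P:=\|\tau\|/2\in(0,1/2]$ admits a \emph{splitting}, namely a number $t$ such that
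\[
0<|t|\leq|P-t|_\Z\qquad\text{and}\qquad\Sigma(P)\geq\Sigma(t)+\Sigma(P-t).
\]
Assume that $|t|\leq\delta\leq P/2$, and set $\lambda:=|t|/\delta$ and $P':=P-\delta\operatorname{sign}t$. By Lemma~\ref{lem:semi},
\[
\Sigma(P-t)\geq\lambda\Sigma(P')+(1-\lambda)\Sigma(P)-\lambda(1-\lambda)M,
\qquad M:=3\delta^2\max_{|p-P|\leq\delta}\frac{\Sigma(p)}{|p|_\Z^2}.
\]
Therefore such a splitting satisfies
\begin{equation}\label{split}
\Sigma(P)\geq\Sigma(P')+\frac{\Sigma(t)}\lambda-(1-\lambda)M .
\end{equation}

\step{Step 4 -- Shifts close to an integer}
By Lemma~\ref{lem:bounds}, the ratio $\Sigma(p)/|p|_\Z^\theta$ lies between two positive constants. Assume that $t_n$ is a splitting of $P_n$. From (\ref{split}) with $\delta=P_n/2$ we see that $|t_n|/P_n$ stays bounded away from 0, because $\theta<1$. It also stays bounded, because $\Sigma(t_n)\leq\Sigma(P_n)$. Up to subsequences it converges to some $r\neq0$, with $r\leq1/2$.

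If $P_n\to0$, then statement~(2) of Lemma~\ref{lem:bounds} gives $1\geq|r|^\theta+|1-r|^\theta$, which is false. If $P_n\to1/2$, then $|t_n|\to t\in(0,1/4]$ and $\Sigma(1/2)\geq\Sigma(t)+\Sigma(1/2-t)$, which contradicts statement~(3). This proves the last assertion of Proposition~\ref{prop:STI}.

\step{Step 5 -- All shifts when $\theta\leq1/2$}
Let $t$ be a splitting of $P$, and let $z:=k(P)/K$. We claim that
\begin{equation}\label{claim}
\frac{\Sigma(P)}K\geq\Phi(z)+\frac{P^2}2,\qquad\text{where }\Phi(z):=F\bigl((1/5)^\theta z\bigr)+F\bigl((4/5)^\theta z\bigr).
\end{equation}
We use that, by Lemma~\ref{lem:k}, $\ell$ is nondecreasing and $k(rp)\geq r^\theta k(p)$ for $r\leq1$.

If $|t|\geq P/5$, we set $r:=\min\{|t|/P,1/2\}$. Then $|P-t|_\Z\geq(1-r)P$, so that
\[
\Sigma(P)\geq\ell(rP)+\ell((1-r)P)\geq K\left[F(r^\theta z)+F((1-r)^\theta z)+P^2/2\right].
\]
The right-hand side is concave in $r$ and symmetric about $1/2$, whence (\ref{claim}).

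If $|t|<\delta:=P/5$, we use (\ref{split}). We set $\ell_0:=KF(k(\delta)/K)$ and $z':=k(4\delta)/K$. By the concavity of $F$ we have $\Sigma(t)\geq\lambda^\theta\ell_0$, and hence
\[
\Sigma(t)/\lambda\geq\lambda^{-\ep}\ell_0\geq\ell_0+(1-\lambda)\ep\ell_0 .
\]
The function $k(p)(1+5p/8)^{1/2}/p^2$ is decreasing and $4\delta\leq2/5$, so that (\ref{Sup}) gives $M\leq\frac3{16}\cdot\frac98Kz'=\frac{27}{128}Kz'$. On the other hand,
\[
\ep\ell_0\geq\ep KF(z'/2)=\ep\left(\frac12-\frac{z'}{16}\right)Kz'\geq\frac{41}{192}Kz'>M,
\]
because either $\ep\geq1/2$ and $z'\leq7/6$, or $\ep\geq3/4$ and $z'\leq7/5$. Therefore (\ref{split}) yields $\Sigma(P)\geq\ell(4\delta)+\ell_0$, and (\ref{claim}) follows again.

From (\ref{Sup}), setting $\kappa(z):=\min\{z,1/z\}-3z/8$, we obtain
\[
\frac{\Sigma(P)}K\leq z+\frac{P\kappa(z)}2\leq z+\frac{\kappa(z)^2}8+\frac{P^2}2 .
\]
We reach a contradiction by showing that $\Phi(z)>z+\kappa(z)^2/8$. We know that $z\leq7/5$, so that $\kappa(z)^2/8<0.05\min\{z,1\}$. We also know that $\Phi(z)\geq\Phi_0(z):=F(z/\sqrt5)+F(2z/\sqrt5)$.
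\begin{itemize}
\item If $z\leq1$, then $\Phi_0(z)=3z/\sqrt5-z^2/4>1.09z$.
\item In $[1,7/6]$ the function $\Phi_0(z)-z-\kappa(z)^2/8$ is concave. It is positive at 1 by the previous case. It is positive at $7/6$, where $\Phi_0>F(0.52)+3/4>1.2$ and $z+\kappa^2/8<1.19$.
\item If $7/6<z\leq7/5$, then $\theta<1/4$ by Lemma~\ref{lem:k}. Hence $\Phi(z)\geq F(2z/3)+3/4$, and $\Phi(z)-z\geq3/4-z/3-z^2/9>0.06$.
\end{itemize}
This completes the proof of Proposition~\ref{prop:STI}. \qed

\section{Asymmetric minimizers (proof of Theorem~\ref{thm:asym})}\label{sec:asym}

For $\tau\in2\Z$ the staircase $S_0$ is a connection. By Proposition~\ref{prop:STI}, it is enough to construct a connection with shift $\tau\notin2\Z$ when either $\theta=0$, or $\theta>0$ and (\ref{STI}) holds.

\step{Step 1 -- Almost minimizers that are efficient at all large scales}
We choose integers $L_j\uparrow+\infty$ such that $I_j:=(-L_j,L_j)$ satisfies $\M(I_j;0,\tau)\geq|I_j|(\sigma(\tau)-8^{-j})$ for every $j\geq1$. We fix $n$. For $N\geq n$ large, we take $v\in\mathcal A((0,2N);0,\tau)$ whose excess is within $1/N$ of the infimum. For $j\leq n$, and for every integer $i$ with $2i+I_n\subseteq(0,2N)$, we set
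\[
X_{ij}:=\frac{\E((2i+I_j)\times\R,v)}{|I_j|}-\sigma(\tau)+8^{-j}\geq0 .
\]
Every point belongs to at most $L_j$ of the intervals $2i+I_j$. Hence the average of $X_{ij}$ over $i$ is at most $8^{-j}+o(1)$ as $N\to+\infty$. When $N$ is large, there is therefore an index $i$ such that $\sum_{j\leq n}2^jX_{ij}\leq1$. After an oblique translation by $-2i$, we obtain $u_n\in\mathcal A(I_n;0,\tau)$ with
\begin{equation}\label{scales}
\E(I_j\times\R,u_n)\leq|I_j|\,(\sigma(\tau)+2^{-j})\qquad\forall j\leq n .
\end{equation}
By (\ref{null}), no compactly supported modification of $u_n$ decreases $\J$ by more than $1/n$.

Let $\mathcal K$ be the set of the $L^1\loc$ limits of all sequences $u_{n_i}^{T_i}$ with $n_i\to+\infty$ and $T_i\in\R$. Every such sequence has a converging subsequence. The set $\mathcal K$ is compact and invariant under vertical translations, and its elements satisfy (\ref{scales}) for every $j$.

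\step{Step 2 -- The only staircases in $\mathcal K$ are $S_0$ and $S_\tau$}
Let $S_t\in\mathcal K$. Along a subsequence there are generic heights $y_n$ such that $u_n(\cdot,y_n)\to S_t$ in $L^1\loc(\R)$ and almost everywhere. If $\theta>0$, we cut $u_n$ at height $y_n$, and we complete each of the two parts by $S_t$. We obtain
\[
\M(I_j;0,t)+\M(I_j;t,\tau)\leq\E(I_j\times\R,u_n)+2\int_{I_j}c(|u_n(x,y_n)-S_t(x)|)\,dx .
\]
Letting $n\to+\infty$, and then $j\to+\infty$, we find $\sigma(t)+\sigma(\tau-t)\leq\sigma(\tau)$. If $\theta=0$, we apply (\ref{lower}) above and below $y_n$. By Fatou's lemma and the lower semicontinuity of $D^*$, we find $\sigma_*(t)+\sigma_*(\tau-t)\leq\sigma(\tau)$. In both cases we conclude that $t\in\{0,\tau\}+2\Z$.

\step{Step 3 -- Choice of the heights}
We set $G(v):=\int_{(0,2)^2}|v-S_0|$ and $\gamma:=G(S_\tau)/2>0$. The continuous function $T\mapsto G(u_n^T)-\gamma$ is negative near $+\infty$ and positive near $-\infty$. Let $Y_n$ be the set of its zeros. There exists $j$ such that
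\[
\E(I_j\times(T-j,T+j),u_n)\geq1/j\qquad\forall n\geq j,\quad\forall T\in Y_n .
\]
Otherwise $\mathcal K$ would contain a function with zero excess and $G=\gamma$, against Step~2.

By (\ref{scales}), the set $Y_n$ is then covered by a bounded number of intervals of bounded length. Up to subsequences, we can assume that these intervals are $[T_{n,i}-C,T_{n,i}+C]$, that their number and $C$ do not depend on $n$, and that their mutual distances diverge. Across at least one of them, the sign of $G(u_n^T)-\gamma$ changes from negative above to positive below. Let $T_n$ be its center, let $v_n:=u_n^{T_n}$, and let $u\in\mathcal K$ be the limit of a subsequence of $v_n$. Then
\[
G(u^T)\leq\gamma\quad\text{for }T>C,\qquad G(u^T)\geq\gamma\quad\text{for }T<-C .
\]
The excess of $u$ is finite in vertical strips. Hence every limit point of $u^T$ as $T\to\pm\infty$ is an element of $\mathcal K$ with zero excess, namely $S_0$ or $S_\tau$. It follows that $u^T\to S_0$ as $T\to+\infty$, and $u^T\to S_\tau$ as $T\to-\infty$.

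\step{Step 4 -- Minimality when $\theta>0$}
Let $v$ have locally finite energy and coincide with $u$ outside a compact set. We choose a generic open square $Q$ containing this set such that, up to subsequences, $v_n\to u$ in $L^1(\partial Q)$. Replacing $v_n$ by $v$ in $Q$, we obtain
\[
\J(Q,v_n)\leq\J(Q,v)+\int_{\partial Q}c(|v_n-u|)\,d\Hh^1+\frac1n .
\]
If $\theta>0$ the integral tends to 0, and hence $\J(Q,u)\leq\J(Q,v)$.

\step{Step 5 -- Minimality when $\theta=0$}
Now small jumps are not cheap, and we have to merge nearby values before pasting. Let $v$ and $Q$ be as above, and let $\delta>0$. Since $u$ takes countably many values, there is a finite set $Z$ such that $\Hh^1(\partial Q\cap\{u\notin Z\})<\delta$. Let $2\eta\in(0,1]$ be the least distance between distinct points of $Z\cup2\Z\cup(\tau+2\Z)$. We enclose $\overline Q$ in uniformly bounded rectangles $Q_n=(-X,X)\times(y_n^-,y_n^+)$, chosen as follows.

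\emph{Vertical sides.} By (\ref{scales}) and the quadratic growth of $W$, the area of the set $\{u\in Z,\ L_j/2<|x|<L_j\}$ is $O(1/L_j)$. We can thus fix a large generic $X$ such that $\Hh^1(\{u\in Z,\ |x|=X\})<\delta$ and, up to subsequences, $v_n\to u$ in $L^1\loc$ on the lines $|x|=X$.

\emph{Horizontal sides.} We have $c-\Delta\nu_1\geq1$ wherever $\nu_1\leq0$ or the jump height is at most 1. By slicing and (\ref{scales}), the following holds for all $y$ outside a set whose measure is bounded independently of $n$: in $(-X,X)$ all jumps of $v_n(\cdot,y)$ are upward and larger than 1. By the asymptotic behavior of $u$, for large $n$ we can choose generic heights $y_n^\pm$ with this property, in a bounded range, and such that
\[
\int_{-X}^X|v_n(x,y_n^+)-S_0|\,dx<\delta\eta,\qquad\int_{-X}^X|v_n(x,y_n^-)-S_\tau|\,dx<\delta\eta .
\]

Let $\rho\in(0,\eta)$. On each horizontal side, $v_n$ takes at most one value in each of the disjoint intervals $(z-\rho,z+\rho)$ with $z\in Z$. Let $\pi_n$ be the identity outside these intervals, and constant in each of them. The constant is the value taken on the top side if $z\in2\Z$, and the value taken on the bottom side if $z\in\tau+2\Z$. If this value does not exist, or $z$ is in neither set, the constant is $z$. There is no conflict, because $\tau\notin2\Z$.

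We compare $v_n$ with the function equal to $\pi_n\circ v$ in $Q$, to $\pi_n\circ v_n$ in $Q_n\setminus Q$, and to $v_n$ elsewhere. New jumps appear only in three places.
\begin{itemize}
\item On $\partial Q$, where $u\notin Z$ or $|v_n-u|\geq\rho$. Their length is at most $\delta+o(1)$.
\item On the vertical sides, where $\operatorname{dist}(v_n,Z)<\rho$. Their length is at most $\delta+o(1)$ if $\rho$ is small enough.
\item On the top side where $|v_n-S_0|\geq\eta$, and on the bottom side where $|v_n-S_\tau|\geq\eta$. Their total length is at most $2\delta$.
\end{itemize}
Composition with $\pi_n$ changes the fidelity term by at most $C'\rho$, with $C'$ independent of $n$ and $\rho$. Therefore
\[
\J(Q,v_n)\leq\J(Q,v)+16\delta+C'\rho+o(1).
\]
Letting $n\to+\infty$, then $\rho\to0$, and finally $\delta\to0$, we obtain $\J(Q,u)\leq\J(Q,v)$. This completes the proof. \qed

\section{Open problems}\label{sec:open}

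The first question concerns the shifts that Theorem~\ref{thm:asym} does not cover.

\begin{open}[All shifts for large exponents]
Determine whether a connection exists for every shift when $\theta\in(1/2,1)$.
\end{open}

By Section~\ref{sec:asym}, it would be enough to prove (\ref{STI}). Lemma~\ref{lem:semi} holds in this range, but the bounds (\ref{Sup0}) and (\ref{Slow0}) are too far apart when $\theta$ is close to 1.

\begin{open}[Shape of connections]
For $\tau\notin\Z$, determine whether there is a connection that takes only values in $2\Z\cup(\tau+2\Z)$, and whether its jump set can be periodic.
\end{open}

The classification of all entire local minimizers~\cite[Open problem~3]{GP} also remains open. By Theorem~\ref{thm:asym}, for no exponent can the answer be a finite list up to symmetries.

\end{document}
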